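# A Selection Theory of Spiral Dendritic Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral dendrites in Langmuir monolayers have been reproduced by phase-field simulation, but the simulations do not reveal what fixes the curvature of an arm. We calculate this curvature for the corresponding sharp-interface model. For weak anchoring, we prove that a dendrite which follows its local crystal axes turns at a rate set by a weighted interfacial torque. We then construct turning dendrites by matched asymptotics. Contrary to earlier expectation, no tilt field is required, and a large orientational stiffness does not prevent turning. The handedness can reverse with undercooling, and too small a stiffness can destroy the dendrite.

## I. Introduction

Condensed domains in monolayers of chiral molecules often grow curved arms, whose handedness depends on the enantiomer [1]. Theories based on an orientation-dependent line tension or a spontaneous boundary curvature account for many equilibrium textures and shapes [2,3,4]. They do not determine the path of a tip whose growth is limited by diffusion.

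For straight dendrites, the growth problem is well understood. The undercooling fixes the Péclet number of an Ivantsov parabola, and anisotropic surface tension selects its velocity through a solvability condition in the complex plane [5,6,7,8]. If the anisotropy lacks reflection symmetry, the same condition selects the growth direction [9]. In these theories the crystal axes are fixed.

Kam and Levine [10] obtained spiral dendrites by coupling flexible crystal axes to a tilt field in a phase-field model. Their evidence came from simulations which they regarded as qualitative. They reported that non-reflection-symmetric anisotropy alone had not produced spirals, attributed the spirals to frustration of the tilt, and suggested that rigidity would prevent them. Later simulations produced curved arms from foreign particles [11], an imposed preference for lattice twist [12], or electrostatic repulsion [13]. Chiral fingering has also been found in an active field theory [14]. We know of no derivation of the turning rate of a dendrite from its interfacial energy and orientational elasticity.

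Our strategy starts from a symmetry argument. When the axes are free to rotate, a steadily moving pattern with no mirror symmetry should generically turn [15]. Straight growth must therefore require an extra condition, which we identify as a balance of torques. When the balance fails, the tip follows a circle of signed radius $R$. For weak anchoring,

$$
\frac1R=\frac1K\,\frac{\int e^{\mu Vx/K}\,\tau\,ds}{\int e^{\mu Vx/K}\,dy}. \tag{1}
$$

Here $K$ is the orientational stiffness, $\mu$ the rotational viscosity, $V$ the tip speed, and $\tau$ the torque per unit length of interface. The integrals run along the straight needle that a rigid crystal would grow in the $x$ direction. Positive $R$ means counterclockwise turning.

Section III proves Eq. (1), with an error bound, for any solution that grows dendritically in a stated sense. Section IV constructs such solutions and extends the calculation, in one limit, to arbitrary anchoring strength. That section uses the matched asymptotics customary in selection theory; it is not a rigorous existence or stability theorem. Section V gives the consequences for growth shapes.

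## II. The Model

The phase-field model of Ref. [10] was intended to represent a sharp-interface problem, and we work with such a problem directly. The diffusion field obeys

$$
\partial_tU=D\nabla^2U,\qquad v=-D(\partial_nU_l-\partial_nU_s),\qquad U(\infty)=-\Delta, \tag{2}
$$

where $v$ is the normal velocity and $l,s$ denote liquid and solid.

Let $\theta$ be the bond orientation. Within an arm we take the tilt direction to be locked at $\phi=\theta+\theta_{dir}$, as it was in the simulations. Let $\nu$ be the angle of the outward normal, and put $\psi=\nu-\theta$. The energy has the standard form [2,3]

$$
F=\frac K2\int|\nabla\theta|^2\,d\mathbf r+\int\gamma(\psi)\,ds,\qquad
\gamma=\gamma_b(\psi)-W_0\cos(\psi+\beta-\theta_{dir}). \tag{3}
$$

The bond contribution $\gamma_b$ is $N$-fold symmetric, with $N\ge3$ and mean $\gamma_0$. The last term anchors the tilt at an angle $\beta$ to the normal. It cancels from $\gamma+\gamma''$, so it has no effect on a rigid crystal.

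A normal displacement $\delta n$ changes $\nu$ by $-\partial_s\delta n$ and the boundary value of $\theta$ by $\partial_n\theta\,\delta n$. Neglecting interface kinetics, we obtain the Gibbs–Thomson condition

$$
U=-\frac{d_0}{\gamma_0}\Big\{(\gamma+\gamma'')\kappa-\gamma''\partial_s\theta-\gamma'\partial_n\theta+\frac K2|\nabla\theta|^2\Big\}, \tag{4}
$$

with $\kappa$ the interface curvature and $d_0$ the capillary length. The orientation relaxes according to

$$
\mu\,\partial_t\theta=K\nabla^2\theta,\qquad
K\partial_n\theta=\tau(\psi,v)\equiv\gamma'(\psi)+W_1v\sin(\psi+\beta-\theta_{dir}). \tag{5}
$$

The term in $W_1$ represents the particular coupling used in Ref. [10]. Across a thin interface, its energy density is $\frac12\eta_{U\Phi}|\Psi|^2\cos(\nu+\beta-\phi)\,\partial_nU$, where $\Psi$ is the phase field. For an isothermal solid, heat balance gives $D\partial_nU=-v(1-|\Psi|^2)$. The coupling therefore acts on the tilt as an anchoring of strength $W_1v$, with

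$$
W_1=\frac{\eta_{U\Phi}}{2D}\int|\Psi|^2(1-|\Psi|^2)\,dn .
$$

We measure lengths in units of the tip radius $\rho$ and times in units of $\rho/V$, and define

$$
P=\frac{\rho V}{2D},\quad p=\frac{\mu\rho V}{2K},\quad \sigma=\frac{d_0}{P\rho},\quad \lambda=\frac{\tau_0\rho}{K},\quad \omega=\frac\rho R. \tag{6}
$$

The torque scale $\tau_0$ is chosen so that $g=\tau/\tau_0$ and its first derivatives are bounded by one for $|v|\le2$. Equation (5) becomes $2p\,\partial_t\theta=\nabla^2\theta$, with $\partial_n\theta=\lambda g$.

## III. The Turning Law

We first specify what is meant by dendritic growth. Take a reference needle $B=\{x<f(y)\}$, where $f$ is smooth and concave, $\max f=0$, and $f\to-\infty$ as $|y|\to\infty$. Let $B_L$ be the part with $x>-L$, where $L=(3/p)\ln(1/\lambda)$. Its boundary consists of a curved edge $\Gamma$ and a straight cut $\Gamma_0$. Put $w=e^{2px}$.

Consider a smooth solution of Eq. (5). Suppose that a smooth family of embeddings $\mathbf X(\mathbf r,t)$ carries $B_L$ into the solid and $\Gamma$ into the interface. Write

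$$
J=\det\nabla\mathbf X,\qquad \vartheta=\theta(\mathbf X,t),\qquad \bar\theta=\int_{B_L}Jw\vartheta\Big/\int_{B_L}Jw .
$$

We make three assumptions, in which $A(t)$ is the heading of the tip and $\mathsf R_A$ is the rotation through $A$.

1. The tip region nearly keeps its shape and speed: $\|\nabla\mathbf X-\mathsf R_A\|$, $|\partial_t\mathbf X-\mathsf R_A\hat{\mathbf x}|$ and $|\partial_tJ|$ are at most $\epsilon$.
2. The heading follows the crystal axes: $|A-\bar\theta-\delta|\le\epsilon$ for a constant $\delta$.
3. On the image of the cut, $|\nabla\theta|\le1$.

Nothing is assumed about sidebranches or defects behind the cut.

**Turning law.** *For sufficiently small $\lambda$ and $\epsilon$, after an initial transient and for all $t_2\ge t_1+1$,*

$$
|A(t_2)-A(t_1)-\omega(t_2-t_1)|\le2\epsilon+C\lambda(\lambda+\epsilon)(t_2-t_1), \tag{7}
$$

*where $C$ depends only on $B$ and $p$, and*

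$$
\omega=\lambda\int_{\partial B}w\,g(\delta+\nu,\cos\nu)\,ds\Big/\int_{-\infty}^{\infty}e^{2pf(y)}dy. \tag{8}
$$

In Eq. (8), $\nu$ is the normal angle of $B$. This is Eq. (1) in dimensionless form. The error in Eq. (7) remains small for times of order $1/\lambda$, during which the tip can turn through a finite angle.

*Proof.* Define

$$
\tilde\vartheta=\vartheta-\bar\theta,\qquad E=\int Jw\tilde\vartheta^2,\qquad G^2=\int w|\nabla\vartheta|^2 .
$$

A log-concave probability measure satisfies a Poincaré inequality whose constant is at most a universal multiple of its variance [16]. The weight $w$ on the convex set $B_L$ is log-concave, with variance bounded independently of $L$. Since $\bar\theta$ minimizes $\int Jw(\vartheta-\text{const})^2$, we have $E\le CG^2$.

The sets $B_L$ have uniformly Lipschitz boundaries, and $w$ varies by a bounded factor over unit distances. Summing the ordinary trace inequality over unit patches therefore gives

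$$
E+\int_{\Gamma\cup\Gamma_0}w\tilde\vartheta^2\,ds\le CG^2. \tag{9}
$$

The width of $B$ grows at most linearly with depth. Hence the total weight of the cut, and of the area and boundary behind it, is at most $CLe^{-2pL}\le C\lambda^4$.

Now pull Eq. (5) back to $B_L$ and test it against $wq$, for an arbitrary function $q$. Put

$$
\mathsf M=J(\nabla\mathbf X)^{-1}(\nabla\mathbf X)^{-T},\qquad \mathbf u=(\nabla\mathbf X)^{-1}\partial_t\mathbf X,
$$

and let $j$ be the stretching factor of arclength. The result is

$$
\begin{aligned}
2p\int Jwq\,\partial_t\vartheta&+\int w\,\mathsf M\nabla\vartheta\cdot\nabla q
+2p\int wq\,(\mathsf M\hat{\mathbf x}-J\mathbf u)\cdot\nabla\vartheta\\
&=\lambda\int_\Gamma jwqg\,ds+\int_{\Gamma_0}jwq\,\partial_n\theta\,ds .
\end{aligned}\tag{10}
$$

By assumption 1, $\mathsf M-1$, $J-1$, $j-1$ and $\mathbf u-\hat{\mathbf x}$ are all $O(\epsilon)$. The gradient of $w$ thus cancels the advection, up to $O(\epsilon)$.

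First take $q=\tilde\vartheta$. Since $\int Jw\tilde\vartheta=0$, the first term equals $p\dot E+O(\epsilon E)$. Equation (9), assumption 3 and the Schwarz inequality give

$$
p\dot E+(1-C\epsilon)G^2\le C\lambda G,\qquad\text{so that}\qquad p\dot E+\tfrac12G^2\le C\lambda^2 .
$$

It follows that $E(t)\le E(0)e^{-t/C}+C\lambda^2$. Once $E\le C\lambda^2$, integration in time gives $\int_{t_1}^{t_2}G^2dt\le C\lambda^2(t_2-t_1)$, and hence

$$
\int_{t_1}^{t_2}G\,dt\le C\lambda(t_2-t_1). \tag{11}
$$

Next take $q=1$. The first term of Eq. (10) is then $2p\dot{\bar\theta}\int Jw+O(\epsilon G)$. By assumptions 1 and 2, the arguments of $g$ are $\delta+\nu-\tilde\vartheta+O(\epsilon)$ and $\cos\nu+O(\epsilon)$. Using Eq. (9) and the identity $2p\int_Bw=\int e^{2pf}dy$, we find

$$
|\dot{\bar\theta}-\omega|\le C(\lambda+\epsilon)(\lambda+G).
$$

Integrating, and applying Eq. (11) and assumption 2, proves Eq. (7). ∎

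In particular, straight growth requires the weighted torque in Eq. (8) to vanish at leading order. This is a third condition, in addition to the two that fix the speed and direction of a rigid needle. The proof does not use Eq. (4), so it also holds in the presence of interface kinetics.

## IV. Selection

We now solve the coupled equations for a tip that is stationary in a rotating frame. We work at fixed $P$, for weak anisotropy, and to first order in $\omega$. With $\zeta=x+iy$, the local velocity of the frame is $\mathcal V=1+i\omega\zeta$.

### A. The curved Ivantsov needle

First neglect capillarity, so that $U=0$ in the solid. In parabolic coordinates, $\zeta=(\eta+i\xi)^2/2$, the diffusion equation is

$$
U_{\xi\xi}+U_{\eta\eta}+2P(\eta U_\eta-\xi U_\xi)+P\omega(\xi^2+\eta^2)(\eta U_\xi-\xi U_\eta)=0. \tag{12}
$$

On the interface $\eta=1+\omega h(\xi)$, we require $U=0$ and

$$
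-U_\eta=2P\left\{1+\omega\left[(\xi h)'-\tfrac12\xi(1+\xi^2)\right]\right\}.
$$

At zeroth order, $U_0'(\eta)=-2Pe^{P(1-\eta^2)}$. This gives the Ivantsov relation $\Delta=\sqrt{\pi P}\,e^P\operatorname{erfc}\sqrt P$. Writing $U=U_0+2P\omega e^{P(1-\eta^2)}H$, we obtain at first order

$$
\begin{gathered}
H_{\xi\xi}+H_{\eta\eta}-2P(\xi H_\xi+\eta H_\eta+H)=-P\xi(\xi^2+\eta^2),\\
H=h,\qquad H_\eta+(\xi H)_\xi=\tfrac12\xi(1+\xi^2)\qquad(\eta=1).
\end{gathered}\tag{13}
$$

Define $m_n(\eta)=\int_0^\infty t^ne^{-Pt^2-2P\eta t}dt$. These functions satisfy $m_n'=-2Pm_{n+1}$ and, by partial integration, $m_1=P(\eta m_2+m_3)$. With these identities, substitution shows that Eq. (13) is solved by

$$
H=\frac{\xi(\xi^2+\eta^2)}8+\frac{\xi}{4P}-\frac{\xi\,m_1(\eta)}{4P^2m_3(1)} .
$$

The needle shape is therefore

$$
h=\frac{\xi(1+\xi^2)}8-a\xi,\qquad a=\frac{m_2(1)}{4Pm_3(1)}. \tag{14}
$$

This describes the tip region, where $|\omega h|\ll1$. The Ivantsov relation is unchanged at this order.

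### B. The solvability condition

We restore capillarity by the method of Refs. [5,6,8]. Treat $\zeta$ and $\bar\zeta$ as independent variables, and write the interface as $\bar\zeta=S(\zeta)$. The normal $n=e^{i\nu}$ and the curvature obey

$$
n^2=-1/S',\qquad \kappa=\tfrac12n^3S''.
$$

Capillarity becomes important near the complex point $\zeta_c$ at which the isothermal shape $S_0$ has $S_0'=0$. The conjugate singularity yields the conjugate condition.

Since $S_0=(\eta-i\xi)^2/2$, this point has $\eta=i\xi$, with $\xi\simeq-i$. There Eq. (14) gives $\eta=1+i\omega a$ and $\eta'\equiv d\eta/d\xi=-\omega(a+\frac14)$. Locally $S_0=\frac12b(\zeta-\zeta_c)^2$, where to first order

$$
\zeta_c=2(1+2i\omega a),\qquad
b=\frac1{4\eta^2}\left(\frac{\eta'-i}{\eta'+i}\right)^2=\frac14e^{-i\omega(1+6a)},\qquad
\mathcal V_c=e^{2i\omega}. \tag{15}
$$

The normal velocity is $v=(\bar{\mathcal V}n+\mathcal V/n)/2$. Continuity of $U$ and heat balance thus combine into

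$$
\partial_\zeta U_s=\partial_\zeta U_l+\tfrac12P(\bar{\mathcal V}-\mathcal VS'). \tag{16}
$$

The inner region is small compared with the diffusion length. At leading order, each field is therefore a function of $\zeta$ plus a function of $\bar\zeta$. The point $\zeta_c$ lies in the liquid, so the $\zeta$-dependent part of $U_l$ is regular and keeps its isothermal value. The point $\bar\zeta=0$ lies in the solid, so the same holds for the $\bar\zeta$-dependent part of $U_s$.

Subtracting the isothermal version of Eq. (16) and integrating gives $U_s=-\frac12P\mathcal V_c(S-S_0)$. We equate this to the curvature term of Eq. (4), and obtain

$$
\sigma\,\mathcal G(ne^{-i\theta_c})\,n^3S''=\mathcal V_c\left[S-\tfrac12b(\zeta-\zeta_c)^2\right]. \tag{17}
$$

Here $\mathcal G(e^{i\psi})=(\gamma+\gamma'')/\gamma_0$, and $\theta_c$ is the orientation in the rotating frame, continued to the complex point. The variation of $\theta$ across the inner region and the other terms of Eq. (4) are estimated below.

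The substitution $\zeta-\zeta_c=e^{-2i\theta_c}Z/b$, $S=e^{-4i\theta_c}\hat S/b$ reduces Eq. (17) to

$$
\Sigma\,\mathcal G(\hat n)\,\hat n^3\hat S''=\hat S-\tfrac12Z^2,\qquad
\hat n=(-\hat S')^{-1/2},\qquad \Sigma=\frac{\sigma b^2e^{7i\theta_c}}{\mathcal V_c}.
$$

This is the inner problem of a straight, rigid needle, with the same matching condition $\hat S\sim Z^2/2$.

Our one input from the rigid theory [5–9] is that this problem selects a simple, isolated eigenvalue $\Sigma$. We write it as $\sigma_*e^{-7i\delta}/16$, where $\sigma_*$ is the usual selection constant and $\delta$ is the selected angle from the crystal axis to the growth direction. At leading order, both depend only on $\gamma+\gamma''$. Equation (15) now gives the selection condition for a turning dendrite:

$$
\sigma\exp\left[7i(\theta_c+\delta)-i\omega(4+12a)\right]=\sigma_*. \tag{18}
$$

Its modulus fixes the tip radius. Its phase fixes the lag of the heading behind the crystal axes.

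### C. Weak anchoring

Let $\lambda\to0$ at fixed small anisotropy, and put $\theta=\omega t+\theta_0+\lambda\theta_1$, with $\theta_0$ constant. At first order, Eq. (5) reads

$$
\nabla\cdot(w\nabla\theta_1)=2p\,(\omega/\lambda)\,w,\qquad \partial_n\theta_1=g(\nu-\theta_0,\cos\nu).
$$

By Eq. (9) with $L=\infty$ and the Lax–Milgram lemma, a solution of finite weighted energy exists exactly when the source balances the boundary flux. That balance is Eq. (8), with $-\theta_0$ in place of $\delta$.

Both the nonuniformity of $\theta$ and the remaining terms of Eq. (4) perturb the inner problem by $O(\lambda)$. The real unknowns $\sigma$ and $\theta_0$ control the modulus and phase of Eq. (18) independently. There is thus a locally unique solution,

$$
\sigma=\sigma_*[1+O(\lambda)],\qquad \theta_0=-\delta+O(\lambda).
$$

The region $B_L$ extends only to $|\xi|\sim\sqrt{\ln(1/\lambda)}$. There the bending of the needle and $|\nabla\theta|$ are $O(\lambda)$, apart from logarithms. This asymptotic solution therefore meets the assumptions of Sec. III, with $B$ the selected rigid needle.

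### D. Arbitrary anchoring

We can drop the restriction on $\lambda$ when the orientation does not relax after solidification ($p\to\infty$). Take $W_1=0$, an even function $\gamma_b$ with $\delta=0$, and $\lambda=W_0\rho/K$. The small parameter is now the mismatch angle $\chi=\beta-\theta_{dir}$.

For weak anisotropy, the torque $\gamma_b'$ is negligible on the real interface. In the inner region, where $|n|\gg1$, it is $O(\gamma_0)$, while the tilt torque is $O(W_0n)$. The noncurvature terms of Eq. (4) are at most $O(n)$ there, compared with $O(n^3)$ for the curvature term. We may therefore keep only the tilt torque and use Eq. (18).

Let $Y=y-\frac12\omega|\zeta|^2$, so that $|\mathcal V|^2=1-2\omega Y$. An orientation that is frozen in the laboratory and steady in the rotating frame has the form $\arg\mathcal V+\chi+\Theta(Y)$ in that frame. With $T=\tan(\nu-\arg\mathcal V)$, the boundary condition in Eq. (5) becomes

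$$
\frac\omega{|\mathcal V|}+|\mathcal V|\,T\,\Theta'=\lambda(T\cos\Theta-\sin\Theta). \tag{19}
$$

On the needle (14), we have $\nu=\arctan(\xi/\eta)-\omega h'$, $\arg\mathcal V=\frac12\omega(1-\xi^2)$, and $Y=\xi+\omega[\xi h-\frac18(1+\xi^2)^2]$. Eliminating $\xi$ gives

$$
T=Y-\omega\left[\tfrac12(1+Y^2)-a(1+3Y^2)\right]. \tag{20}
$$

The complex point lies at $Y_c=-i+2\omega a$, and the continuation of $\arg\mathcal V$ equals $\omega$ there.

To reach this point, set $Y=-ir$ and $\Theta=-i\alpha(r)-\omega Q(r)$. The first two orders of Eq. (19) are

$$
\alpha'=\lambda\left(\cosh\alpha-\frac{\sinh\alpha}r\right),\qquad \alpha(0)=0, \tag{21}
$$

$$
rQ'+\lambda(\cosh\alpha-r\sinh\alpha)Q=\Xi(r), \tag{22}
$$

where

$$
\Xi=1+r^2\alpha'+\lambda\left[\tfrac12(1-r^2)-a(1-3r^2)\right]\frac{\sinh\alpha}r .
$$

Equation (21) is a Riccati equation for $\tanh(\alpha/2)$. The Bessel recurrence relations give its regular solution,

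$$
e^{\alpha}=\frac{J_k+J_{k+1}}{J_k-J_{k+1}},\qquad k=\frac{\lambda-1}2, \tag{23}
$$

with all Bessel functions evaluated at $\lambda r/2$. The same relations show that $\mathcal N=J_k^2-J_{k+1}^2$ turns Eq. (22) into $(r\mathcal NQ)'=\mathcal N\Xi$. The bounded solution has

$$
Q(1)=\frac1{\mathcal N(1)}\int_0^1\mathcal N\,\Xi\,dr. \tag{24}
$$

We need some bounds on $z=e^\alpha$, which obeys

$$
z'=\frac{\lambda}{2r}\left[(1+r)-(1-r)z^2\right].
$$

Since $z'(0)=\lambda/(1+\lambda)<1$, the solution starts below the increasing curve $\sqrt{(1+r)/(1-r)}$, on which $z'$ vanishes. It cannot cross this curve, so it increases on $(0,1)$. Then $z\ge1$ implies $z'\le\lambda$, and $z_1\equiv z(1)$ is finite. On the last interval of length $1/(2z_1^2)$ before $r=1$, the equation gives $z'\ge\lambda/2$. Hence

$$
\max\{1,(\lambda/4)^{1/3}\}\le z_1\le1+\lambda. \tag{25}
$$

We must also check that the orientation adds no singularity to the matching region. In terms of the positive zeros $j_{k,m}$, we have $J_{k+1}(x)/J_k(x)=\sum_m2x/(j_{k,m}^2-x^2)$, which is nonreal off the real axis. Thus $\alpha$ can be singular only for real $r$, and by Eq. (25) only for $|r|>1$. Such points lie on the usual branch cuts of $n$, which the matching does not cross.

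We now insert

$$
\theta_c=-i\ln z_1+\chi+\omega\left[1+2a\alpha'(1)-Q(1)\right],\qquad \alpha'(1)=\lambda/z_1,
$$

into Eq. (18). Let $\rho_0=d_0/(P\sigma_*)$ be the tip radius of the rigid crystal. The modulus and phase give

$$
\frac{\lambda}{z_1(\lambda)^7}=\frac{W_0\rho_0}K,\qquad
R=\frac\rho\chi\left[Q(1)+\frac{12a-3}7-\frac{2a\lambda}{z_1}\right]. \tag{26}
$$

Together with $\rho=K\lambda/W_0$ and $V=2DP/\rho$, these determine the tip radius, the speed and the turning radius. As $\lambda\to0$, we have $Q(1)\sim1/\lambda$ and $R\sim K/(W_0\chi)$. This agrees with Eq. (27) below, which follows from the independent argument of Sec. III.

## V. Growth Shapes

### A. Anchored tilt

Suppose that the anchoring is weak and that $\gamma_b$ is symmetric about the growth axis, from which we measure $\theta_{dir}$. The bond torque is then odd and cancels from Eq. (1). The even part of $\sin(\nu+\chi)\,ds$ is $\sin\chi\,dy$, so that

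$$
\frac1R=\frac{\sin\chi}K\left[W_0+W_1V\sqrt{\frac p\pi}\,e^{p/2}\,\mathrm K_0(p/2)\right]. \tag{27}
$$

The factor containing the modified Bessel function $\mathrm K_0$ is the average of $\cos\nu=(1+\xi^2)^{-1/2}$ over the parabola, with weight $e^{-p\xi^2}$.

The first term holds for any symmetric needle and is independent of undercooling. It is the component along the arm of the spontaneous gradient $W_0/K$, familiar from equilibrium textures [2]. Equation (27) has no threshold: at fixed $p$, increasing $K$ only enlarges the circle.

The predicted handedness agrees with all three stable spirals of Ref. [10].

| Figure of Ref. [10] | $\beta$ | Tilt angle from growth axis | $\chi$ | Predicted and reported turning |
|---|---|---|---|---|
| 1a | $-\pi/4$ | $0$ | $-\pi/4$ | clockwise |
| 2a | $0$ | $\pi/4$ | $-\pi/4$ | clockwise |
| 2b | $0$ | $-5\pi/12$ | $5\pi/12$ | counterclockwise |

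Those simulations did not resolve the interface, so we compare only signs.

### B. Spirals without tilt

Now let $W_1=0$, and let $\gamma$ be a trigonometric polynomial of degree $M$. For a parabolic tip, Eq. (1) becomes

$$
\frac KR=2\sqrt{\frac p\pi}\int_0^\infty e^{-p\xi^2}\,\tau_e(\arctan\xi)\sqrt{1+\xi^2}\,d\xi,\qquad
\tau_e(\nu)=\tfrac12\left[\gamma'(\delta+\nu)+\gamma'(\delta-\nu)\right]. \tag{28}
$$

The function $\tau_e$ is a polynomial of degree at most $M$ in $\cos\nu$. It vanishes identically exactly when $\gamma(\delta+\nu)=\gamma(\delta-\nu)$ for all $\nu$.

Otherwise, the integral has no more zeros in $p>0$ than $\tau_e$ has sign changes on $(0,\pi/2)$. This is the classical rule of signs for Laplace transforms. To see it, multiply the integral by $e^{p\xi_0^2}$, where $\xi_0$ marks a sign change, and differentiate with respect to $p$. The integrand loses one sign change, while by Rolle's theorem the integral loses at most one zero. The claim follows by induction.

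At leading order, then, *either the line tension is mirror symmetric about the growth direction, or the dendrite turns at all but at most $M$ values of $p$.*

For example, consider a crystal with no tilt and

$$
\gamma=\gamma_0\left(1+\varepsilon_1\cos N\psi+\varepsilon_2\sin2N\psi\right),\qquad \varepsilon_1\varepsilon_2\ne0 .
$$

A mirror axis would require $\sin N\delta=\cos2N\delta=0$, which is impossible. Whatever direction is selected, the $N$ equivalent arms turn, all in the same sense, except at $2N$ or fewer values of $p$. The straight asymmetric dendrites described in Ref. [10] are therefore not the generic behavior of the sharp-interface model with flexible axes.

### C. Reversal of handedness

The limits of Eq. (28) are

$$
\frac KR\to\tau_e(0)\quad(p\to\infty),\qquad \frac KR\sim\frac{\tau_e(\pi/2)}{\sqrt{\pi p}}\quad(p\to0).
$$

The torque at the tip controls the turning at large $p$, and the torque on the flanks controls it at small $p$. These torques can oppose each other.

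To illustrate this, add a second harmonic $-W_2\cos2(\psi+\chi)$ to the anchoring of Sec. V A. Take $W_1=0$, and take $W_2$ small enough that its effect on selection is negligible. Then

$$
\tau_e=W_0\sin\chi\cos\nu+2W_2\sin2\chi\cos2\nu .
$$

For $W_0,W_2>0$ and $0<\chi<\pi/2$, this decreases from a positive to a negative value on $(0,\pi/2)$. The curvature thus changes sign exactly once as $p$ increases. Since $p=\mu DP/K$ increases with $\Delta$, the same enantiomer can grow arms of either handedness, depending on the undercooling.

### D. Loss of the dendrite

Finally, return to the frozen orientation of Sec. IV D. By Eq. (25), the function $\lambda/z_1^7$ is bounded by both $\lambda$ and $4^{7/3}\lambda^{-4/3}$. It therefore has a finite maximum $\Lambda$. Equation (26) has a solution only if

$$
K\ge\frac{W_0d_0}{\Lambda P\sigma_*}. \tag{29}
$$

The expansion $\ln z_1=\lambda/(1+\lambda)+O(\lambda^3)$, which follows from Eq. (21), places the end of the branch connected to the rigid crystal near $\lambda\approx0.2$, where $W_0\rho_0/K\approx0.06$.

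Physically, anchoring makes the axes fan out with the interface normal. This weakens the effective anisotropy and broadens the tip, which in turn allows more fanning. At low stiffness or low undercooling, no nearly parabolic needle of this family survives. Monolayers do show tip splitting at low supersaturation and dendrites at high supersaturation [17], although Marangoni flow, which we omit, is also present in those experiments.

## VI. Conclusion

In summary, we have derived the curvature of a spiral dendrite from the line tension, stiffness and rotational viscosity of the condensed phase. For weak anchoring, the turning law holds with a proven error bound for any tip that keeps its shape and follows its axes. Matched asymptotics supplies such tips. For a frozen orientation and a small mismatch angle, it also gives their radius, speed and curvature at arbitrary anchoring strength.

Tilt frustration is one source of the torque that turns a dendrite, but any line tension without mirror symmetry about the growth axis will generically serve. We have not treated positional elasticity, the stability of the turning solutions, or the late stage in which an arm enters the diffusion field of its neighbor. Equations (27)–(29) can be tested by resolved simulations, or by measuring arm curvature as a function of supersaturation.
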